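\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}_0}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\G}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\ph}{\varphi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Toroidalization of generating sequences]{Toroidalization of generating sequences in arbitrary dimension and characteristic}
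\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the toroidalization theorem of Ghezzi and Kashcheyeva from surfaces to excellent local domains of any dimension. A finite extension of valuations is defectless if and only if, after blowing up, a generating sequence downstairs becomes one upstairs on adding finitely many terms. If the valuation downstairs has embedded local uniformization, as it does in dimension three and in residue characteristic zero, the map between generating sequences can then be made toroidal. For rank one valuations both rings can be taken regular. One can even be made to lie over the other, except for Abhyankar valuations of rational rank two. For rank two valuations we show that toroidalization with both rings regular fails in dimension three, in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to carry the main theorem of \cite{GK} from surfaces to excellent local domains of any dimension. We first fix the setting.

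Let $R$ be an excellent local domain with quotient field $K$, and let $K^*/K$ be a finite extension, not necessarily separable. Let $\nu^*$ be a valuation of $K^*$ whose restriction $\nu$ to $K$ dominates $R$. We write $V\subset V^*$ for the valuation rings, $\G\subset\G^*$ for the value groups, $e=[\G^*:\G]$ and $f=[V^*/m_{V^*}:V/m_V]$. The extension $V^*/V$ is {\it defectless} if the extension of henselizations has degree $ef$. A {\it model} of $K$ (resp. $K^*$) is a local ring with that quotient field which contains $R$, is essentially of finite type over $R$, and is dominated by $V^*$.

For a model $A$ and $\gamma\in\G^*$, let $\Phi(A)=\nu^*(A\setminus\{0\})$ and $I_\gamma(A)=\{g\in A\mid \nu^*(g)\ge\gamma\}$. Let $\gr(A)$ be the graded ring of this filtration \cite{T}. Following \cite{Sp}, a family $\{Q_j\}$ of nonzero elements of $A$ is a {\it generating sequence} in $A$ if each $I_\gamma(A)$ is generated by the monomials in the $Q_j$ that it contains. Generating sequences exist, since $A$ is Noetherian and $\G^*$ is countable.

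The theorem below is due to Ghezzi, H\`a and Kashcheyeva in characteristic zero, and to Ghezzi and Kashcheyeva in positive characteristic.

\begin{theorem}[{\cite[8.1]{GHK}, \cite[9.1]{GK}}]\label{old}
Assume that $K^*/K$ is a separable extension of two dimensional function fields over an algebraically closed field, that $V^*/V$ is defectless, and that $R\subset S$ are algebraic regular local rings of $K$ and $K^*$ dominated by $V^*$. After quadratic transforms of $R$ and $S$ along $\nu^*$, the map between their generating sequences has a toroidal structure.
\end{theorem}

Roughly, the conclusion is that the parameters of $R$ are units times monomials in those of $S$, and that the two generating sequences have all their other terms in common.

Later work has mostly concerned the graded rings. Cutkosky treated separable extensions of two dimensional excellent domains \cite{C4}. He showed that in this case $V^*/V$ is defectless exactly when $\gr(S')$ is finitely generated over $\gr(R')$ for suitable regular models $R'\subset S'$ \cite[0.1]{C5}. In \cite[Question 1.4]{C6} he asks whether a defectless extension always has a normal model $R'$ such that $\gr(S')$ is a finite $\gr(R')$-module, where $S'$ is the normal model lying over $R'$. He proves this for function fields of characteristic zero \cite[1.5]{C6}, using strong monomialization \cite{C1,CP}. Simple extensions $A[z]/(h)$ are studied by means of key polynomials in \cite{CMT,AC}, and defectless projections are used in \cite{CM} to reduce the multiplicity of a hypersurface.

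Our main theorem uses embedded local uniformization of $\nu$, in the following form. Nothing of the kind is assumed about $\nu^*$.
\begin{itemize}
\item[(U)] For every finite set of nonzero elements of $V$ there is a regular model of $K$ with a regular system of parameters in which each of these elements is a unit times a monomial.
\end{itemize}
Condition (U) holds if $\dim R\le3$, in any characteristic, including mixed characteristic \cite{CoP,CJS}. It also holds if $R\supset\QQ$ \cite{H}, and for Abhyankar valuations of function fields over a perfect field \cite[1.1]{KK}. Toroidal pairs are defined in Section \ref{statement}.

\begin{theorem}[Theorem \ref{main}]\label{intro-main}
Assume that $V^*/V$ is defectless and that {\rm(U)} holds. Let $S$ be a model of $K^*$.
\begin{itemize}
\item[(a)] There is a toroidal pair $R'\subset S'$ with $S\subset S'$, such that $R'$ is regular, $S'$ is the normal model lying over $R'$, and $\gr(S')$ is a free $\gr(R')$-module of rank $ef$.
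\item[(b)] Suppose that $\nu$ has rank one and is not an Abhyankar valuation of rational rank two. Then the pair in {\rm(a)} can be chosen so that $S'$ is regular too, and the inclusion is given in regular parameters by
$$u_i=\delta_i\,x_i^{e_i}\qquad(1\le i\le n),$$
where the $\delta_i$ are units and $\G^*/\G\cong\bigoplus\ZZ/e_i\ZZ$.
\item[(c)] If $\nu$ has rank one or is an Abhyankar valuation, there is a toroidal pair $R'\subset S'$ with $S\subset S'$ and both rings regular.
\end{itemize}
\end{theorem}

In dimension two every valuation is covered by (c), and birational extensions of regular local rings factor into quadratic transforms \cite{Ab1}. Thus (c) is the higher dimensional form of Theorem \ref{old}. Part (a) answers Cutkosky's question whenever (U) holds, in particular for all excellent local domains of dimension three. It also gives weak local monomialization, in the sense of \cite{C3}, for defectless extensions of any rank (Corollary \ref{weak}). Part (b) is a simultaneous resolution along the valuation. Abhyankar showed that this can fail for surfaces \cite[Theorem 12]{Ab2}, and Cutkosky proved in characteristic zero the weaker form in which the lower ring is only normal \cite{C2}. To our knowledge (b) is new even over $\mathbb{C}$.

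The next theorem shows that the hypothesis on the defect is necessary. It also describes what remains true without (U).

\begin{theorem}[Theorem \ref{defect}]\label{intro-defect}
The following are equivalent, with no further hypothesis.
\begin{itemize}
\item[(1)] $V^*/V$ is defectless.
\item[(2)] Every model of $K^*$ is contained in a model $S'$ which is flat and quasi-finite over a normal model $R'$ of $K$ and has the following properties. There are $e-1$ elements of $S'$ which complete every generating sequence in $R'$ to a generating sequence in $S'$, and $\gr(S')$ is a free $\gr(R')$-module of rank $ef$.
\item[(3)] Some model of $K^*$ has a generating sequence with all but finitely many terms in $K$.
\end{itemize}
\end{theorem}

Unlike the graded criterion of \cite{C5}, this one is valid for inseparable extensions. Finally, the restriction on the valuation in Theorem \ref{intro-main}(c) cannot be dropped.

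\begin{theorem}[Theorem \ref{example}]\label{intro-example}
In every characteristic there is a separable defectless extension $R\subset S$ of three dimensional algebraic regular local rings, with $\nu$ of rank two, such that no pair of regular models $R'\subset S'$ with $S\subset S'$ is toroidal. In fact $\gr(S')$ is never a finitely generated $\gr(R')$-algebra for such a pair.
\end{theorem}

We now outline the proofs. In \cite{GK} the map is first monomialized, and generating sequences are then computed. We use neither step. A defectless extension of henselian fields has a basis on which the valuation is computed term by term. Once the finitely many structure constants of this basis are monomials, a rescaled basis spans a ring, and its valuation ideals can be read off (Sections \ref{frames} and \ref{properties}). Module generators whose values represent $\G^*/\G$ are also the basis of the proof of \cite[1.5]{C6}, and our descent from the henselization in Section \ref{hensel} is a variant of the trace argument of \cite[Section 3]{C6}. Part (b) rests on a diophantine lemma about lattices of rank at least three (Section \ref{transforms}). The implication $(3)\Rightarrow(1)$ of Theorem \ref{intro-defect} is reduced to a theorem of Knaf.

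Two points are left open. We do not remove (U) from Theorem \ref{intro-main}, whose conclusion already contains local uniformization of $\nu$. Since the ring $S'$ of Theorem \ref{intro-defect}(2) need not be normal, Cutkosky's question is not settled here without (U). Also, in dimension at least three we do not claim that the birational extensions $R\subset R'$ and $S\subset S'$ factor into monoidal transforms.

\section{Statement of the result}\label{statement}

If $A$ is a model and $E\subset V^*$ is finite, $A\langle E\rangle$ denotes the localization of $A[E]$ at the center of $\nu^*$. Since $R$ is excellent, every model is contained in a normal model of the same field. For models $A\subset A'$ we have the dimension formula
\begin{equation}\label{dim}
\dim A'=\dim A-\trdeg_{A/m_A}(A'/m_{A'}).
\end{equation}
Abhyankar's inequality \cite{Ab1} states that
$$\dim_\QQ(\G\otimes\QQ)+\trdeg_{R/m_R}(V/m_V)\le\dim R.$$
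In particular $\nu$ has finite rank. We call $\nu$ an {\it Abhyankar valuation} if equality holds. A model of $K^*$ {\it lies over} a normal model $R'$ of $K$ if it is a localization of the integral closure of $R'$ in $K^*$. A {\it lattice} is a free abelian group of finite rank.

\begin{definition}\label{toroidal}
Let $R'\subset S'$ be models of $K$ and $K^*$ of the same dimension $n$, with $R'$ regular. The pair is {\it toroidal} if there are regular parameters $u_1,\dots,u_n$ of $R'$, a lattice $\ZZ^n\subset M^*\subset\QQ^n$ with $M^*/\ZZ^n\cong\G^*/\G$, a strongly convex rational polyhedral cone $\sigma^*\supset\QQ_{\ge0}^n$, and a homomorphism $M^*\to (K^*)^\times$, $\al\mapsto x^\al$, with the following properties.
\begin{itemize}
\item[(T1)] The $x^\al$ with $0\ne\al\in\sigma^*\cap M^*$ lie in $m_{S'}$ and generate it. If $\al$ is the $i$-th basis vector of $\ZZ^n$, then $u_i/x^\al$ is a unit of $S'$.
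\item[(T2)] Let $x_1,\dots,x_m$ correspond to the minimal generators of the monoid $\sigma^*\cap M^*$. For every family $\{Q_j\}$ in $R'\setminus\{0\}$, the family $\{u_1,\dots,u_n\}\cup\{Q_j\}$ is a generating sequence in $R'$ if and only if $\{x_1,\dots,x_m\}\cup\{Q_j\}$ is a generating sequence in $S'$.
\end{itemize}
\end{definition}

By (T2), a term $Q_j$ is redundant in $R'$ exactly when it is redundant in $S'$. Since $\dim S'$ is the rank of $M^*$, condition (T1) says that $S'$ is logarithmically regular in the sense of Kato. It is therefore normal \cite[4.1]{Ka}. If the monoid $\sigma^*\cap M^*$ is free, then $S'$ is regular with parameters $x_1,\dots,x_n$, and
\begin{equation}\label{monomial}
u_i=\delta_i\prod_{j=1}^n x_j^{a_{ij}}\qquad(1\le i\le n),
\end{equation}
where the $\delta_i$ are units and the matrix $(a_{ij})$ has cokernel $\G^*/\G$.

\section{Valuation ideals in the henselization}\label{hensel}

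Fix an extension of $\nu^*$ to an algebraic closure of $K^*$. From now on it is denoted by $\nu$, as are its restrictions. Let $K^h\subset K^{*h}=K^*K^h$ be the henselizations, and let $V^h$ be the valuation ring of $K^h$. We use the following standard facts \cite{E,Ra}.

The extensions $K^h/K$ and $K^{*h}/K^*$ are separable and immediate. We have
\begin{equation}\label{split}
K^*\otimes_KK^h=K^{*h}\times L,
\end{equation}
where $L$ is the product of the henselizations of $K^*$ at the other extensions of the valuation of $K$. If $A$ is a normal model of $K$, its henselization $A^h$ is a domain, faithfully flat over $A$, with $A^h/m_AA^h=A/m_A$. It is algebraic over $A$, so the local map $A^h\to V^h$ is injective. The ring $V^h$ is the directed union of the $A^h$.

A statement holds for all {\it sufficiently large} normal models if it holds for those containing a suitable finite subset of $V$. Compare the next lemma with \cite[1.7]{C6}.

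\begin{lemma}\label{etale}
Let $F\subset K^h$ be finite over $K$. For all sufficiently large normal models $A$ of $K$, every nonzero $a\in F\cap A^h$ lies in $I_{\nu(a)}(A)A^h$. In particular the initial form of $a$ lies in $\gr(A)$.
\end{lemma}

\begin{proof}
The ring $V^h$ is a direct limit of local rings of standard \'etale $V$-algebras. After enlarging $F$, we may thus assume that $F=K(\theta)$, where $\theta\in V^h$ has minimal polynomial $h\in V[T]$ and $\nu(h'(\theta))=0$. Write $h(T)/(T-\theta)=\sum\beta_jT^j$. The $\beta_j/h'(\theta)$ form the basis dual to the $\theta^j$ under the trace, so
\begin{equation}\label{euler}
h'(\theta)\,b=\sum_j\Tr_{F/K}(b\beta_j)\,\theta^j\qquad(b\in F).
\end{equation}

Let $W$ be the integral closure of $V$ in $F$, and let $\mathfrak m$ be the center of $\nu$ on $W$. As $V$ has finite rank, $W$ has finitely many prime ideals. Choose $w\in W\setminus\mathfrak m$ lying in all primes not contained in $\mathfrak m$. Then $W[1/w]=W_{\mathfrak m}=V^h\cap F$.

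Let $A$ be so large that $\theta$ and $w$ are integral over $A$ and lie in $A^h$. The localization of $A[\theta]=A[T]/(h)$ at the center of $\nu$ is local-\'etale over $A$ and has henselization $A^h$. By faithful flatness it equals $F\cap A^h$. After multiplying $a$ by a unit, we may therefore assume that $a\in A[\theta]$.

Choose $c\in K$ with $\nu(c)=\nu(a)$, and $N\ge0$ with $w^Na/c\in W$. Put $b=w^Na$. Each $b\beta_j$ is integral over $A$ and lies in $cW$, so its trace lies in $A\cap cV=I_{\nu(a)}(A)$. Since $h'(\theta)$ and $w$ are units of $A^h$, the first assertion follows from (\ref{euler}). The second follows from the first, because $A^h=A+m_{A^h}$.
\end{proof}

\section{Frames}\label{frames}

In this section and the next two, $V^*/V$ is defectless and $S$ is a model of $K^*$.

Choose $t_1=1,t_2,\dots,t_f\in V^*$ whose residues form a basis over $V/m_V$. Choose $\eta_1=1,\eta_2,\dots,\eta_e\in K^*$ whose values $\mu_i=\nu(\eta_i)$ represent $\G^*/\G$. For $c_{ki}\in K^h$ we have
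\begin{equation}\label{orth}
\nu\Big(\sum_{k,i}c_{ki}t_k\eta_i\Big)=\min_{k,i}\,\big(\nu(c_{ki})+\mu_i\big).
\end{equation}
So the $t_k\eta_i$ are linearly independent over $K^h$. As there is no defect, they form a basis of $K^{*h}$ over $K^h$. This is our only use of that hypothesis.

By the Chinese remainder theorem in the integral closure of $V$, there is a unit $\zeta$ of $V^*$ which has positive value at all other extensions to $K^*$ of the valuation of $K$. Let $\chi$ be the characteristic polynomial of $\zeta$ on the $K^h$-algebra $L$ of (\ref{split}). All its coefficients but the leading one lie in $m_{V^h}$.

Fix a finite set $Z\subset V^*$ which contains $\zeta$ and a $K$-basis of $K^*$, and satisfies $S\subset R\langle Z\rangle$. Expand the elements of $Z$ and all products $t_k\eta_i\cdot t_l\eta_j$ in our basis. Let $C\subset K^h$ be the finite set of nonzero coefficients that occur. Let $\Sigma\subset\G^*$ be the finite set consisting of
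\begin{itemize}
\item[1)] $\nu(c)+\mu_m$, for each nonzero term $c\,t_p\eta_m$ of an element of $Z$;
\item[2)] $\nu(c)+\mu_m-\mu_i-\mu_j$, for each nonzero term $c\,t_p\eta_m$ of $t_k\eta_i\cdot t_l\eta_j$.
\end{itemize}
By (\ref{orth}) the elements of $\Sigma$ are nonnegative, and each product has a term for which the element in 2) is zero.

Let $\Lambda\subset\G$ be the lattice generated by $\nu(C)$, and put $\Lambda^*=\bigcup_i(\mu_i+\Lambda)$. By the last observation $\Lambda^*/\Lambda$ is a finite subset of $\G^*/\Lambda$ closed under addition. Hence $\Lambda^*$ is a group, $\Lambda^*/\Lambda\cong\G^*/\G$, and $\Sigma\subset\Lambda^*\subset\Lambda\otimes\QQ$.

For each $c\in C$ choose $c'\in K$ with $\nu(c')=\nu(c)$. Put $F=K(C)$. The coordinates of every element of $K^*$ lie in $F$. We fix a finite subset of $V$ such that every normal model $A$ of $K$ containing it has the following properties:
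\begin{itemize}
\item[1)] the conclusion of Lemma \ref{etale} holds for $F$;
\item[2)] $\chi\in A^h[T]$;
\item[3)] $c/c'$ is a unit of $A^h$ for all $c\in C$.
\end{itemize}
The normal models containing this subset will be called {\it large}.

\begin{definition}
A {\it frame} in a large model $A$ consists of a lattice $M\supset\Lambda$, a homomorphism $M\to K^\times$, $\la\mapsto u^\la$, and a basis $\la_1,\dots,\la_n$ of $M$, such that
\begin{itemize}
\item[(F1)] $c'/u^{\nu(c)}$ is a unit of $A$ for all $c\in C$;
\item[(F2)] $u_i=u^{\la_i}$ lies in $m_A$ for all $i$;
\item[(F3)] the cone $\sigma=\sum\QQ_{\ge0}\la_i\subset M\otimes\QQ$ contains $\Sigma$.
\end{itemize}
The frame is {\it regular} if $A$ is regular and $u_1,\dots,u_n$ is a regular system of parameters.
\end{definition}

Given a frame, let $\om:M\otimes\QQ\to\G\otimes\QQ$ be the linear extension of $\la\mapsto\nu(u^\la)$. It need not be injective, but by (F1) it is the identity on $\Lambda^*$. It follows that $M^*=M+\Lambda^*$ is the disjoint union of the cosets $\mu_i+M$, and that $M^*/M\cong\G^*/\G$. We set
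$$P^*=\sigma\cap M^*,\qquad D=M^*\cap\sum_i[0,1)\la_i.$$
Then $D$ has $e$ elements, $P^*$ is the disjoint union of the sets $\al+\sum\NN\la_i$ for $\al\in D$, and $\om$ is positive on $P^*\setminus\{0\}$. For $\al=\mu_i+\la$ with $\la\in M$ we define
$$y_\al=\eta_iu^\la .$$
Thus $\nu(y_\al)=\om(\al)$, and $y_\la=u^\la$ for $\la\in M$.

\section{Properties of frames}\label{properties}

\begin{proposition}\label{key}
Let $A$ be a large model with a frame, and let
$$S'=A\langle Z\cup\{t_ky_\al\mid 1\le k\le f,\ \al\in D\}\rangle.$$
Then $S'$ is a model of $K^*$ containing $S$, and the following hold.
\begin{itemize}
\item[1)] $S'$ is flat over $A$, and $S'/m_AS'$ has dimension $ef$ over $A/m_A$. In particular $\dim S'=\dim A$.
\item[2)] $m_{S'}$ is generated by $m_A$ and the $y_\al$ with $0\neq\al\in D$.
\item[3)] $y_\al y_\beta/y_{\al+\beta}$ is a unit of $S'$ for all $\al,\beta\in M^*$.
\item[4)] $I_\gamma(S')=\sum_{\al\in D}I_{\gamma-\om(\al)}(A)\,y_\al S'$ for all $\gamma\in\G^*$.
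\item[5)] The initial forms of the $t_ky_\al$, $\al\in D$, are a basis of $\gr(S')$ over $\gr(A)$.
\item[6)] Let $\{Q_j\}$ be a family in $A\setminus\{0\}$. Then $\{u_i\}\cup\{Q_j\}$ is a generating sequence in $A$ if and only if $\{y_\al\}_{\al\in P^*}\cup\{Q_j\}$ is a generating sequence in $S'$.
\end{itemize}
\end{proposition}

\begin{proof}
We first work over $A^h$. For $\al\in M^*$ let $B_\al\subset K^{*h}$ be the $A^h$-module spanned by the $t_ky_\rho$ with $\rho\in\al+P^*$. Every $c\in C$ is a unit of $A^h$ times $u^{\nu(c)}$. Hence, by (F3), the expansion of $t_k\eta_i\cdot t_l\eta_j$ shows that this product lies in $B_{\mu_i+\mu_j}$. Multiplying by elements $u^\la$, we get
\begin{equation}\label{mult}
B_\al B_\beta\subset B_{\al+\beta}\qquad(\al,\beta\in M^*).
\end{equation}
In the same way $Z\subset B_0$.

Thus $B=B_0$ is a ring. It is free over $A^h$ with basis $\{t_ky_\al\}_{\al\in D}$. Being a domain finite over a henselian local ring, it is local, and it is dominated by $\nu$. By (\ref{orth}), an element $\sum a_{k\al}t_ky_\al$ of $B$ has positive value exactly when all the $a_{k0}$ lie in $m_AA^h$. Therefore
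\begin{equation}\label{max}
m_B=m_AB+\sum_{0\ne\al\in D}y_\al B.
\end{equation}
By (\ref{mult}), $y_\al y_\beta y_{-\al-\beta}$ and $y_{\al+\beta}y_{-\al-\beta}$ lie in $B$. They have value zero, so their quotient $y_\al y_\beta/y_{\al+\beta}$ is a unit of $B$.

Next we descend to $K^*$. Let $A_1\subset B\cap K^*$ be the $A$-algebra generated by $Z$ and the $t_ky_\al$, $\al\in D$. By flatness, $A_1\otimes_AA^h$ embeds in $K^*\otimes_KK^h=K^{*h}\times L$. The first projection maps it onto $B$. The element $\chi(\zeta)$ of $A_1\otimes_AA^h$ has component $0$ in $L$, so it annihilates the kernel of this projection. Its component in $B$ has value zero and is a unit. Hence
$$B=(A_1\otimes_AA^h)[1/\chi(\zeta)].$$
So $B$ is flat over $A_1$, and the local map $S'\to B$ is faithfully flat. In particular $S'=B\cap K^*$, and $JB\cap S'=J$ for every ideal $J$ of $S'$. Since $B$ is flat over $A$, so is $S'$. The local ring $B/m_AB$ is a localization of $A_1/m_AA_1$, so it equals $S'/m_AS'$. Together with (\ref{max}) and the sentence after it, this proves 1), 2) and 3).

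Let $0\ne g\in S'$ and write $g=\sum a_{k\al}t_ky_\al$ with $\al\in D$. The $a_{k\al}$ lie in $F\cap A^h$, and $\nu(a_{k\al})\ge\nu(g)-\om(\al)$ by (\ref{orth}). By Lemma \ref{etale},
$$g\in\sum_{\al\in D}I_{\nu(g)-\om(\al)}(A)\,y_\al B.$$
Contracting to $S'$ gives the nontrivial inclusion in 4). The same lemma shows that the initial forms of the nonzero $a_{k\al}$ lie in $\gr(A)$. So the initial forms in 5) generate $\gr(S')$, and they are independent by (\ref{orth}).

The direct implication in 6) follows from 4). For the converse, let $0\ne g\in A$. By hypothesis and 3), we can write $g=\sum_l s_ly_{\al_l}q_l$. Here $s_l\in S'$, $\al_l\in P^*$, each $q_l$ is a monomial in the $Q_j$, and $\om(\al_l)+\nu(q_l)\ge\nu(g)$. Let $\pi:K^{*h}\to K^h$ be the coordinate on the basis element $t_1\eta_1=1$. Then $g=\sum_l\pi(s_ly_{\al_l})q_l$. Since $s_ly_{\al_l}\in B_{\al_l}$, its image under $\pi$ is an $A^h$-linear combination of the $u^\rho$ with $\rho\in M\cap(\al_l+P^*)$. These are monomials in the $u_i$ of value at least $\om(\al_l)$. So $g$ lies in the ideal of $A^h$ generated by the monomials in the $u_i$ and $Q_j$ of value at least $\nu(g)$. We conclude by faithful flatness of $A^h$ over $A$.
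\end{proof}

\begin{corollary}\label{regularframe}
If the frame is regular, then $A\subset S'$ is a toroidal pair with lattices $M\subset M^*$ and cone $\sigma^*=\sigma$, and $S'$ lies over $A$.
\end{corollary}

\begin{proof}
Identify $M$ with $\ZZ^n$ by means of the $\la_i$. Let $\al\mapsto x^\al$ be the homomorphism which agrees with $\al\mapsto y_\al$ on a basis of $M^*$. By 3), every $x^\al/y_\al$ is a unit of $S'$. So (T1) follows from 2), and (T2) from 6). In particular $S'$ is normal. It is quasi-finite over $A$ by 1), so it lies over $A$ by Zariski's Main Theorem.
\end{proof}

\section{Behavior of frames under monomial transforms}\label{transforms}

We need the following form of Perron's algorithm, which goes back to Zariski and Elliott.

\begin{lemma}[{\cite[4.2]{KK}}]\label{perron}
Given finitely many nonnegative elements of a totally ordered lattice, there is a basis of positive elements in which all of them have nonnegative coordinates.
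\end{lemma}

The next lemma is a standard property of toric modifications.

\begin{lemma}\label{transform}
Let $A$ be a model of dimension $n$, and let $\la\mapsto u^\la$ be a homomorphism from a lattice $M$ of rank $n$ to the multiplicative group of its quotient field. Suppose that $m_A=(u^{\rho_1},\dots,u^{\rho_l})$. Let $\la_1,\dots,\la_n$ be a basis of $M$ such that $u_i=u^{\la_i}$ has positive value for $i\le r$ and value zero for $i>r$. Assume that the first $r$ coordinates of each $\rho_j$ are nonnegative. Then $A'=A\langle u_1,\dots,u_n\rangle$ is regular, and $u_1,\dots,u_r$ is part of a regular system of parameters. If $r=n$, it is a full system.
\end{lemma}

\begin{proof}
Let $d$ be the transcendence degree of $A'/m_{A'}$ over $A/m_A$. Each $u^{\rho_j}$ has positive value, so it lies in $(u_1,\dots,u_r)A'$. Hence $A'/(u_1,\dots,u_r)$ is a quotient of a local ring of a polynomial ring in $n-r$ variables over $A/m_A$. That local ring is regular of dimension $n-r-d$. So $m_{A'}$ is generated by $u_1,\dots,u_r$ and $n-r-d$ further elements, while $\dim A'=n-d$ by (\ref{dim}).
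\end{proof}

\begin{lemma}\label{exist}
Assume {\rm(U)}. There is a large model with a regular frame such that, for some $r\le n$, the lattice $M_0=\ZZ\la_1+\dots+\ZZ\la_r$ contains $\Lambda$ and $\om$ is injective on $M_0$. If $\nu$ is an Abhyankar valuation, we can take $r=n$.
\end{lemma}

\begin{proof}
By (U) there is a large regular model $A_0$, with parameters $w_1,\dots,w_m$, in which every $c'$ is a unit times a Laurent monomial. Let $M_0\subset\G$ be the image of the map $\ZZ^m\to\G$, $\rho\mapsto\nu(w^\rho)$. It contains $\Lambda$. By Lemma \ref{perron}, $M_0$ has a basis $\la_1,\dots,\la_r$ of positive elements whose cone contains $e\Sigma$ and all the $\nu(w_j)$. Lift this basis to $\ZZ^m$ and complete it with a basis of the kernel.

Lemma \ref{transform} gives a regular model $A\supset A_0$ with parameters $u_1,\dots,u_n$ such that $\nu(u_i)=\la_i$ for $i\le r$, and each $w_j$ is a unit times a monomial in $u_1,\dots,u_r$. Put $M=M_0\oplus\ZZ\la_{r+1}\oplus\dots\oplus\ZZ\la_n$, with new basis vectors $\la_i$ for $i>r$, and set $u^{\la_i}=u_i$. Each $c'$ is a unit times $u^\la$ for some $\la\in M_0$, and taking values gives $\la=\nu(c)$. So we have a regular frame.

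If $\nu$ is an Abhyankar valuation, we require two more things of $A_0$. It should contain lifts of a transcendence basis of $V/m_V$ over $R/m_R$, and finitely many elements whose values span $\G\otimes\QQ$ should be units times monomials. Then $r$ is the rational rank of $\nu$, and $n=r$ by (\ref{dim}).
\end{proof}

We now turn to the lattice problem behind Theorem \ref{intro-main}(b). Let $M$ be a lattice and $\om:M\to\RR$ a homomorphism. A basis is {\it positive} if $\om$ is positive on it. A {\it refinement} of a positive basis $(\la_i)$ is a positive basis in which all the $\la_i$ have nonnegative coordinates.

We use Chebyshev's theorem \cite[Theorem 440]{HW}: if $\vartheta$ is irrational and $\beta$ is real, there are integers $m,p$, with $m$ arbitrarily large, such that $|m\vartheta-p-\beta|<3/m$.

\begin{lemma}\label{three}
Let $(\la_1,\la_2,\la_3)$ be a positive basis of a lattice $M$, with $\om(\la_2)/\om(\la_3)$ irrational. Let $(\la_1,\pi_2,\pi_3)$ be any basis of $M$ with the same first vector, and let $N\ge1$. There is a refinement $(\la_i')$ of $(\la_i)$ such that
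$$\la_1'\equiv\pm\la_1,\qquad\la_2'\equiv\pi_2,\qquad\la_3'\equiv\pi_3\pmod{NM}.$$
\end{lemma}

\begin{proof}
The image of $\GL_2(\ZZ)$ in $\GL_2(\ZZ/N\ZZ)$ is a finite group generated by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. So there is a constant $c_0\ge1$ such that each of its elements is represented by a matrix of $\GL_2(\ZZ)$ with entries in $[0,c_0]$.

The Euclidean algorithm gives a refinement $(\xi,\xi')$ of $(\la_2,\la_3)$ with
\begin{equation}\label{small}
\om(\xi)<\om(\xi')<\frac{\min_i\om(\la_i)}{12c_0N^3}.
\end{equation}
Apply Chebyshev's theorem to $\vartheta=\om(\xi)/\om(\xi')$ and $\beta=\om(\la_1)/(N\om(\xi'))$, and put
$$\rho=\la_1-N(m\xi-p\xi').$$
At most one pair $(m,p)$ gives $\om(\rho)=0$. So for $m$ large we have $0\le p\le m$ and
$$0<|\om(\rho)|<3N\om(\xi')/m.$$
The vectors $\rho,\ \xi-\xi',\ \xi'$ form a basis of $M$, and
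$$\la_1=\rho+Nm(\xi-\xi')+N(m-p)\xi'.$$
The vectors $\la_2$ and $\la_3$ are nonnegative combinations of $\xi-\xi'$ and $\xi'$, with coefficients independent of $m$. Hence, for $m$ large, the last two coordinates of each $\la_i$ in this basis lie in $[0,Nm]$.

Both $(\xi-\xi',\xi')$ and $(\pi_2,\pi_3)$ give bases of $M/\ZZ\la_1$. So there is $g\in\GL_2(\ZZ)$, with entries in $[0,c_0]$, such that the vectors defined by
$$\begin{pmatrix}\xi-\xi'\\ \xi'\end{pmatrix}=g\begin{pmatrix}\la_2''\\ \la_3''\end{pmatrix}$$
satisfy $\la_j''\equiv\pi_j$ modulo $\ZZ\la_1+NM=\ZZ\rho+NM$. Adding multiples of $\rho$ to them, we obtain $\la_2',\la_3'$ with
$$\la_j'\equiv\pi_j\pmod{NM},\qquad 0<\om(\la_j')\le N|\om(\rho)|.$$
Let $\la_1'=\pm\rho$, with the sign for which $\om(\la_1')>0$. Then $(\la_i')$ is a positive basis satisfying the congruences.

Write $\la_i=a_1\la_1'+a_2\la_2'+a_3\la_3'$. By construction $0\le a_2,a_3\le2c_0Nm$. Thus
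$$\om(a_2\la_2'+a_3\la_3')\le4c_0Nm\cdot N|\om(\rho)|<12c_0N^3\om(\xi')<\om(\la_i)$$
by (\ref{small}). Therefore $a_1>0$, and $(\la_i')$ is a refinement.
\end{proof}

\begin{lemma}\label{diagonal}
Suppose that $M$ has rank $n\ge3$ and that $\om(M)$ is not cyclic. Let $M^*$ be a lattice containing $M$ with finite index. Then every positive basis of $M$ has a refinement $(\la_i)$ such that $M^*=\bigoplus\ZZ\,\la_i/e_i$ for some positive integers $e_i$.
\end{lemma}

\begin{proof}
Put $N=[M^*:M]$. Call a basis $(\pi_i)$ of $M$ {\it attainable} if some refinement $(\la_i)$ of the given basis satisfies $\la_i\equiv\pm\pi_i\pmod{NM}$ for all $i$. We claim that every basis is attainable. The given basis is attainable, and changes of sign preserve this property. So it suffices to show that it is preserved on replacing $\pi_i$ by $\pi_i+\pi_j$, where $j\neq i$.

Let $(\la_l)$ attain $(\pi_l)$. We must attain the basis obtained from $(\la_l)$ on replacing $\la_i$ by $\la_i\pm\la_j$, with the appropriate sign. Since $n\ge3$ and $\om(M)$ is not cyclic, there is $k\ne i,j$ such that $\om(\la_i)/\om(\la_j)$ or $\om(\la_i)/\om(\la_k)$ is irrational. Apply Lemma \ref{three} to the span of $\la_i,\la_j,\la_k$, taking $\la_k$ as first vector in the former case and $\la_j$ in the latter. Leave the other basis vectors unchanged. This proves the claim.

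By the theory of elementary divisors there is a basis $(\pi_i)$ of $M$ with $M^*=\bigoplus\ZZ\,\pi_i/e_i$. Let $(\la_i)$ attain it. As $e_i$ divides $N$, the $\la_i/e_i$ lie in $M^*$. They span a lattice in which $M$ has index $\prod e_i=N$, so they span $M^*$.
\end{proof}

\section{Generating sequences and the defect}

We use the following theorem of Knaf \cite[Theorem 4.1]{CN}. If $U\subset U^*$ are the valuation rings of a finite extension of valued fields, and $U^*$ is a localization of a finitely generated $U$-algebra, then $U^*/U$ is defectless.

\begin{theorem}\label{defect}
Conditions {\rm(1), (2)} and {\rm(3)} of Theorem \ref{intro-defect} are equivalent.
\end{theorem}

\begin{proof}
Assume (1), and carry out the construction of Section \ref{frames} for a given model $S$. Take $M=\Lambda$. By Lemma \ref{perron} it has a basis of positive elements whose cone contains $\Sigma$. Choose $u_i\in K$ with these values. They define a frame in any large model $R'$ containing the $u_i$ and the elements $c'/u^{\nu(c)}$. Now (2) follows from parts 1), 4) and 5) of Proposition \ref{key}. The $e-1$ elements are the $y_\al$ with $0\ne\al\in D$.

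It is clear that (2) implies (3).

Assume (3). Let $S_1=R\langle s_1,\dots,s_l\rangle$ be the model, and let $y_1,\dots,y_m$ be the terms of its generating sequence that are not in $K$. Let $G$ be the multiplicative group generated by $K^\times$ and the $y_i$. Let $W$ be the localization of $V[s_1,\dots,s_l,\,G\cap V^*]$ at the center of $\nu$. It contains $S_1$.

We claim that $W=V^*$. A nonzero $g\in S_1$ is an $S_1$-linear combination of elements $g_j\in G$ with $\nu(g_j)\ge\nu(g)$. If $g_1$ has the least value among them, then $\nu(g_1)=\nu(g)$ and $g/g_1\in W$. So $g/g_1$ is a unit of $W$. Hence every nonzero element of $K^*$ is a unit of $W$ times an element of $G$, and the claim follows.

The ring $W$ need not be essentially of finite type over $V$, so we adjoin variables $T=(T_1,\dots,T_m)$. Give $E^*=K^*(T)$ the Gauss valuation with respect to the variables $T_i/y_i$, and restrict it to $E=K(T)$. Let $U\subset U^*$ be the valuation rings. Then $U^*$ is a localization of $V^*[T_1/y_1,\dots,T_m/y_m]$. If $cy^\al\in G\cap V^*$, with $c\in K$ and $\al\in\ZZ^m$, then $cT^\al\in U$ and $cy^\al=cT^\al(y/T)^\al$. By the claim, $U^*$ is therefore a localization of
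$$U[s_1,\dots,s_l,(T_1/y_1)^{\pm1},\dots,(T_m/y_m)^{\pm1}].$$
Knaf's theorem gives $[E^{*h}:E^h]=e'f'$, where $e'$ and $f'$ are the ramification index and residue degree of $U^*/U$. It remains to compare these numbers with those of $V^*/V$.

First, $e'f'\le ef$. Consider the graded rings of the valued fields. Then $\gr(K^*)$ is free of rank $ef$ over $\gr(K)$, and $\gr(E^*)$ is free of rank $e'f'$ over $\gr(E)$. The subring $\gr(E)\cdot\gr(K^*)$ of $\gr(E^*)$ is a graded domain spanned over $\gr(E)$ by $ef$ elements. Its nonzero homogeneous elements are therefore invertible in it. It contains the initial form of every nonzero polynomial in $K^*[T]$, so it is all of $\gr(E^*)$.

Second, $[E^{*h}:E^h]=[K^{*h}:K^h]$. Extend the Gauss valuation to $K^{*h}(T)$. As $E^h$ is also the henselization of $K^h(T)$, it suffices to show that the valuation of $K^h(T)$ has only one extension to $K^{*h}(T)$. Any extension agrees with $\nu$ on $K^{*h}$ and gives $T_i/y_i$ the value zero. Choose $c_i\in K$ with $\nu(c_i)=e\nu(y_i)$. The residues of the elements $T_i^e/c_i$ of $K^h(T)$ are algebraically independent over $V/m_V$. Hence those of the $T_i/y_i$ are algebraically independent over $V^*/m_{V^*}$, and the extension is the Gauss valuation.

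Thus $[K^{*h}:K^h]\le ef$. The opposite inequality always holds, so (1) follows.
\end{proof}

\section{Toroidalization of generating sequences}

\begin{theorem}\label{main}
Assume that $V^*/V$ is defectless and that {\rm(U)} holds. Let $S$ be a model of $K^*$.
\begin{itemize}
\item[(a)] There is a toroidal pair $R'\subset S'$ such that $S\subset S'$, $S'$ lies over $R'$, and $\gr(S')$ is free of rank $ef$ over $\gr(R')$.
\item[(b)] If $\nu$ has rank one and is not an Abhyankar valuation of rational rank two, this pair can be chosen with $S'$ regular and with a diagonal matrix in {\rm(\ref{monomial})}.
\item[(c)] If $\nu$ has rank one or is an Abhyankar valuation, there is a toroidal pair of regular models whose upper ring contains $S$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $R'$ be a large model with a regular frame as in Lemma \ref{exist}, and let $S'$ be the model of Proposition \ref{key}. Then (a) follows from Corollary \ref{regularframe} and part 5) of that proposition. Note that
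\begin{equation}\label{sum}
M^*=M_0^*\oplus\ZZ\la_{r+1}\oplus\dots\oplus\ZZ\la_n,\qquad M_0^*=M_0+\Lambda^*,
\end{equation}
and that $\om$ embeds $M_0^*$ in $\G^*$.

For (b), embed $\G^*$ in $\RR$. It suffices to find a regular frame with $M^*=\bigoplus\ZZ\,\la_i/e_i$. Indeed, $P^*$ is then the free monoid on the $\la_i/e_i$, and Corollary \ref{regularframe} gives the result.

If $r\le1$, our frame has this property by (\ref{sum}). If $r=n=2$, then Abhyankar's inequality for $R'$ and (\ref{dim}) show that $\nu$ is an Abhyankar valuation of rational rank two, which is excluded. In the remaining case $r\ge2$ and $n\ge3$, so Lemma \ref{diagonal} applies. Let $(\la_i')$ be the refinement that it provides. By Lemma \ref{transform}, the model $R'\langle u^{\la_1'},\dots,u^{\la_n'}\rangle$ is regular with parameters $u^{\la_i'}$. It is large and satisfies (F1), since it contains $R'$. Condition (F3) holds because the new cone contains the old one. So $(\la_i')$ gives the required frame.

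For (c), it remains to treat Abhyankar valuations. We begin with a construction valid for every $\nu$. By Lemma \ref{perron}, $M_0^*$ has a basis $\al_1,\dots,\al_r$ of positive elements whose cone contains $\la_1,\dots,\la_r$. Put $\al_i=\la_i$ for $i>r$, and $x_i=x^{\al_i}$. The cone $\sigma^*$ spanned by the $\al_i$ contains $\sigma$. By (T1) for $S'$ and Lemma \ref{transform}, the model
\begin{equation}\label{further}
S''=S'\langle x_1,\dots,x_n\rangle
\end{equation}
is regular with parameters $x_1,\dots,x_n$. The pair $R'\subset S''$ satisfies (T1) for $\sigma^*$.

Now let $\nu$ be an Abhyankar valuation and take $r=n$. Then the values of the $u_i$ are rationally independent, and so are those of the $x_i$. To prove (T2), it is enough to show that regular parameters with independent values form a generating sequence, since both sides of (T2) then always hold.

Let $x_1,\dots,x_n$ be such parameters of a regular model $A$, and let $0\ne g\in A$. Expanding $g$ degree by degree, we find a set $\Omega\subset\NN^n$ and units $c_\al$, $\al\in\Omega$, such that
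$$g\equiv\sum_{\al\in\Omega,\ |\al|<N}c_\al x^\al\pmod{m_A^N}\qquad\text{for all }N.$$
The set $\Omega$ is nonempty, and by Dickson's lemma it has an element $\beta$ for which $\nu(x^\beta)$ is least. By Krull's intersection theorem, $g-c_\beta x^\beta$ lies in the ideal generated by the $x^\al$ with $\beta\ne\al\in\Omega$. All of these have value greater than $\nu(x^\beta)$. So $\nu(g)=\nu(x^\beta)$, and $g$ lies in the ideal generated by the monomials of value at least $\nu(g)$.
\end{proof}

The construction (\ref{further}) also proves the following.

\begin{corollary}\label{weak}
Assume that $V^*/V$ is defectless and that {\rm(U)} holds, for instance that $\dim R\le3$. Whatever the rank of $\nu$, every model of $K^*$ is contained in a regular model $S''$ which dominates a regular model $R'$ of $K$ by a map of the form {\rm(\ref{monomial})}.
\end{corollary}

In the presence of defect, such monomial forms need not exist even for surfaces \cite{C3}.

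\begin{remark}
The exception in (b) is needed, as the following variant of the example in \cite{Ab2} shows. Let $\tau=(1+\sqrt5)/2$. Let $K^*$ be a rational function field in two variables over a field $\kk$, with a monomial valuation whose value group is $\G^*=\frac1{\sqrt5}\ZZ[\tau]$. Let $u,v$ be the Laurent monomials of values $1,\tau$, and let $R=\kk[u,v]_{(u,v)}$. Then $\G=\ZZ[\tau]$ and $e=[K^*:K]=5$.

The regular models of $K$ are the iterated quadratic transforms of $R$. In the $j$-th of these, every regular parameter has value $\tau^{-j}$ or $\tau^{1-j}$, which is a unit of $\ZZ[\tau]$. A diagonal form would require a regular parameter with value in $5\G^*=\sqrt5\,\ZZ[\tau]$.
\end{remark}

\section{A valuation of rank two}

We reset the notation. Let $\kk$ be a countable field, for instance the algebraic closure of a prime field, and let $\ell\ge2$ be invertible in $\kk$. Put
$$K^*=\kk(x,y,z),\qquad s=x^\ell y,\qquad t=y^\ell,\qquad K=\kk(s,t,z),$$
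and let $R=\kk[s,t,z]_{(s,t,z)}$ and $S=\kk[x,y,z]_{(x,y,z)}$. The extension $K^*/K$ is separable of degree $\ell^2$.

The field $\kk((y))((x))$ has a valuation $\nu_0$ with values in $\ZZ^2$, ordered lexicographically. Its first coordinate is the order in $x$, and its second is the order in $y$ of the leading coefficient. Let $X=s\,\kk(t)[[s]]$, with the $s$-adic topology. If $\ph\in X$ is transcendental over $\kk(s,t)$, the substitution $z=\ph$ embeds $K^*$ in $\kk(y)((x))$, and $\nu_0$ induces a valuation $\nu_\ph$ of $K^*$. It dominates $S$ and has residue field $\kk$. Its value group is $\ZZ^2$, and that of its restriction to $K$ is generated by $(\ell,1)$ and $(0,\ell)$. So $e=\ell^2$, and there is no defect.

\begin{theorem}\label{example}
There is a transcendental $\ph\in X$ such that the following holds for $\nu^*=\nu_\ph$. If $R'\subset S'$ are regular models of $K$ and $K^*$ with $S\subset S'$, then the semigroup $\Phi(S')$ is not generated by $\Phi(R')$ and finitely many further elements. In particular the pair is not toroidal, and $\gr(S')$ is not a finitely generated $\gr(R')$-algebra.
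\end{theorem}

\begin{proof}
Consider the triples $(R',S',Y)$, where $R'\subset S'$ are algebraic regular local rings of $K$ and $K^*$ containing $R$ and $S$, and $Y\subset S'\setminus\{0\}$ is finite. There are countably many of them. For each triple, let $\mathcal B$ be the set of transcendental $\ph\in X$ such that $\nu_\ph$ dominates $R'$ and $S'$, and $\Phi(S')$ is generated by $\Phi(R')$ and $\nu_\ph(Y)$.

The space $X$ is complete, has no isolated points, and has countably many algebraic elements. By Baire's theorem it suffices to show that each $\mathcal B$ is nowhere dense. So let $\ph_0\in\mathcal B$, and let $\mathcal U$ be a small ball around $\ph_0$. We will find a nonempty open subset of $\mathcal U$ that misses $\mathcal B$.

\smallskip
{\it Step 1. Coordinates.} Let $P$ be the prime ideal of those $b\in R'$ for which $b(\ph_0)$ has positive order in $s$. The ring $R'/P\subset\kk(t)$ contains $\mathcal O=\kk[t]_{(t)}$ and is dominated by it, so $R'/P=\mathcal O$. By (\ref{dim}), $\dim R'=3$. Hence $P=(v_1,v_2)$, where $t,v_1,v_2$ are regular parameters, and $\widehat{R'}=\kk[[t,v_1,v_2]]$. In the same way we get a prime $P^*$ of $S'$ with $S'/P^*=\mathcal O^*=\kk[y]_{(y)}$, and $y$ is a regular parameter of $S'$.

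The two dimensional regular local ring $R'_P$ birationally dominates $\kk(t)[s,z]_{(s,z)}$. By the factorization theorem \cite[Theorem 3]{Ab1}, it is an iterated quadratic transform of this ring along the valuation $b\mapsto\ord_sb(\ph_0)$. So for some $a\ge0$,
$$R'_P=\kk(t)[s,w]_{(s,w)},\qquad z=p(s)+s^aw,$$
where $p$ is the part of $\ph_0$ of degree at most $a$. The ring $S'_{P^*}$ has a similar description over $\kk(y)$.

We shrink $\mathcal U$ so that the following hold. Each $\ph\in\mathcal U$ has the form $p+s^a\psi$ with $\psi\in X$. The substitution $z=\ph$ defines local homomorphisms $R'_P\to\kk(t)[[s]]$ and $S'_{P^*}\to\kk(y)[[x]]$. The values $\nu_0(g(\ph))$, $g\in Y$, do not depend on $\ph\in\mathcal U$.

We have $\widehat{R'}\subset\kk((t))[[v_1,v_2]]=\kk((t))[[s,w]]$, and similarly for $\widehat{S'}$. So the substitutions extend to homomorphisms $\widehat{R'}\to\kk((t))[[s]]$ and $\widehat{S'}\to\kk((y))[[x]]$, compatible with the map $\widehat{R'}\to\widehat{S'}$. For $b\in\widehat{R'}$, let $\partial(b)\in\kk((t))$ be the coefficient of the monomial $w$ in $b$. The map $\partial$ is $\kk[[t]]$-linear and vanishes on $\kk[[t]]+P^2\widehat{R'}$.

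\smallskip
{\it Step 2. The divisor $y=0$ is contracted.} Let $\mu$ be the order of vanishing along the prime divisor $yS'$. If $yS'\cap R'=tR'$, then $\mu(K^\times)=\ZZ\mu(t)=\ell\ZZ$. This is false, since $\mu(s)=\ell\mu(x)+1$. Hence the map
$$\kk[[v_1,v_2]]=\widehat{R'}/t\widehat{R'}\longrightarrow\widehat{S'}/y\widehat{S'}$$
has a nonzero prime kernel. Choose an irreducible element $H\in\kk[[v_1,v_2]]$ in it. Then the ideal $(t,H)$ of $\widehat{R'}$ maps into $y\widehat{S'}$.

\smallskip
{\it Step 3. A special series $\ph_1$.} Write $\ph_0=p+s^a\psi_0$. Let $d\ge2$, let $\bar\psi_0$ be the part of $\psi_0$ of degree less than $d$, and let $q_0\in R'$ be the product of $w-\bar\psi_0$ and a unit of $R'_P$. By the implicit function theorem in $\kk(t)[[s,w]]$, the element $tq_0-H^d$ is a unit times $w-\psi_1$, where $\psi_1\in X$ and $\psi_1\equiv\psi_0\pmod{s^d}$. Take $d$ so large that $\ph_1=p+s^a\psi_1$ lies in $\mathcal U$.

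The kernel of $b\mapsto b(\ph_1)$ on $\widehat{R'}$ is a prime ideal. It contains $tq_0-H^d$, and it is strictly contained in $P\widehat{R'}$, as it does not contain $s$. So it has height one, and it is generated by a factor $q$ of $tq_0-H^d$. Modulo $t$, the element $q$ is a nonunit dividing $H^d$. Thus $q\in(t,H)$, and
\begin{equation}\label{divisible}
q/y\in\widehat{S'}.
\end{equation}
We have $\partial(q\widehat{R'})=\kk[[t]]\,\partial(q)$ and $\partial(tq_0-H^d)\ne0$, so $\partial(q)\ne0$.

The ideals $\mathfrak a_n=\{b\in\widehat{R'}\mid b(\ph_1)\equiv0\bmod s^n\}$ decrease, and their intersection is $q\widehat{R'}$. By Chevalley's lemma \cite[Chapter VIII, Theorem 13]{ZS}, for each $N$ we have $\mathfrak a_n\subset q\widehat{R'}+m_{\widehat{R'}}^N$ when $n$ is large. Also $\partial(m_{\widehat{R'}}^N)$ lies in the $\kk[[t]]$-module spanned by $t^{N-1}\partial(v_1)$ and $t^{N-1}\partial(v_2)$. We can therefore fix $n\ge1$ such that $\ph_1+s^{a+n}\kk(t)[[s]]\subset\mathcal U$ and
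\begin{equation}\label{chev}
\ord_t\partial(b)\ge\ord_t\partial(q)\qquad\text{for all }b\in\mathfrak a_n.
\end{equation}
Since $R'/P^{n+1}$ is a finite $\mathcal O$-module, there is a constant $c$ such that, for all $b\in R'$, the coefficients of $1,s,\dots,s^n$ in $b(\ph_1)$ have order at least $-c$ in $t$.

\smallskip
{\it Step 4. Perturbation.} For $m>0$ let $\mathcal U_m\subset\mathcal U$ be the nonempty open set of all $\ph=p+s^a\psi$ with $\psi\equiv\psi_1+t^{-m}s^n\pmod{s^{n+1}}$. For $\ph\in\mathcal U_m$ and $b\in\widehat{R'}$,
\begin{equation}\label{taylor}
b(\ph)\equiv b(\ph_1)+\partial(b)\,t^{-m}s^n\pmod{s^{n+1}}.
\end{equation}
We show that $\mathcal U_m$ misses $\mathcal B$ when $m$ is large. Suppose that $\ph\in\mathcal U_m\cap\mathcal B$. By (\ref{divisible}) and (\ref{taylor}), the element $q/y$ of $\widehat{S'}$ takes at $\ph$ the value
$$\gamma=\nu_0\big(\partial(q)\,t^{-m}s^n\big)-(0,1).$$
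The first coordinate of $\gamma$ is $j=\ell n$, and the second tends to $-\infty$ as $m$ grows.

We have $\gamma\in\Phi(S')$. To see this, note that substitution gives an $\mathcal O^*$-linear map $S'/(P^*)^{j+1}\to\kk(y)[x]/(x^{j+1})$. Tensoring it with $\kk[[y]]$ gives the corresponding map for $\widehat{S'}$. Consider the coefficients of $x^j$ in the images of order at least $j$. By flatness, those coming from $\widehat{S'}$ form the $\kk[[y]]$-span of the $\mathcal O^*$-module of those coming from $S'$. So the same orders in $y$ occur in both.

As $\ph\in\mathcal B$, we can write $\gamma=\nu_\ph(b)+\gamma'$, where $0\ne b\in R'$ and $\gamma'$ is a sum of elements of $\nu_\ph(Y)$. At most $j$ of these summands have positive first coordinate, and the others have nonnegative second coordinate. So the second coordinate of $\gamma'$ has a lower bound independent of $m$ and $\ph$. If $\ord_sb(\ph)<n$, then $b(\ph)$ and $b(\ph_1)$ have the same leading term by (\ref{taylor}), and the second coordinate of $\nu_\ph(b)$ is at least $-\ell c$. For large $m$ this is impossible.

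Hence $\ord_sb(\ph)=n$, and $b\in\mathfrak a_n$. By (\ref{chev}) and (\ref{taylor}), the leading coefficient of $b(\ph)$ has order in $t$ at least $\min(-c,\ \ord_t\partial(q)-m)$. For large $m$ this minimum is $\ord_t\partial(q)-m$. Thus
$$\nu_\ph(b)\ge\nu_0\big(\partial(q)\,t^{-m}s^n\big)>\gamma,$$
which contradicts $\gamma'\ge0$.
\end{proof}

\begin{remark}
Condition (U) holds in this example, since the dimension is three. So Theorem \ref{main}(a) gives toroidal pairs, and Theorem \ref{example} shows that their upper rings are necessarily singular. Corollary \ref{weak} gives monomial maps of regular models, but none of these satisfies (T2).
\end{remark}

\end{document}
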